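\documentclass[nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{times}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\title{Bounding the speed of muon neutrinos without an ansatz for its energy dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The strongest limits on the speed $v$ of neutrinos extrapolate a power law over many decades. They do not apply to an anomaly confined to the range from 3 to 200 GeV, where timing experiments reach $10^{-6}$ at best. I derive limits in this range for an arbitrary energy dependence, assuming a preferred frame and ordinary conservation laws. The tool is a lower bound on the rate of $\nu\to\nu e^+e^-$ that is convex in the area under the curve $v-1$. With NOMAD data and a stated floor on the detection efficiency, it bounds a broad average of $v-1$ over 3--200 GeV by $7\cdot10^{-9}$, whatever the shape and sign of the anomaly. Electrons in the Crab Nebula make the limit two-sided, at $5\cdot10^{-8}$, for anomalies with an onset above SN1987a energies. The event KM3-230213A also constrains the GeV range, because it could have decayed into a soft neutrino. If it travelled 1 Mpc, the superluminal area between 3 GeV and 72 PeV exceeds the total subluminal area by at most $0.022$ eV. A species-independent anomaly confined to 3--200 GeV then has a mean of at most $1.1\cdot10^{-13}$ in absolute value. Deformed-relativity scenarios are not constrained.
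\end{abstract}

\maketitle

\section{Preliminaries and motivation}

Amelino-Camelia {\it et al.}~\cite{source} combined the timing data available in 2011 for $\mu$ neutrinos between 3 and 200 GeV, and compared four speed laws at the level $v-1\sim10^{-5}$ (in units with $c=1$). They argued that this range has to be examined in its own right, since an anomaly could switch on above supernova energies or be restricted to a window.

The OPERA anomaly that prompted their study has since disappeared. In the CNGS beam, of mean energy 17 GeV, OPERA finds $-1.8\cdot10^{-6}<v-1<2.3\cdot10^{-6}$~\cite{opera} and ICARUS finds
\begin{equation}
v-1<1.35\cdot10^{-6},
\label{icarus}
\end{equation}
both at 90\% CL~\cite{icarus}. MINOS has similar precision at a few GeV~\cite{minos}. For 30--200 GeV the direct limit is $|v-1|<4\cdot10^{-5}$~\cite{fermilab}.

Much stronger limits follow from the Cohen-Glashow process $\nu\to\nu e^+e^-$~\cite{cg}, once a shape is chosen. For constant $v$, the event KM3-230213A~\cite{km3} bounds $v^2-1$ by a few times $10^{-22}$~\cite{km3liv}, and there are analogous results for rising power laws~\cite{satunin,ccr}. Bustamante {\it et al.}~\cite{bustamante} have recently constrained subluminal power laws through the stability of electrons. All of these concern the speed at TeV energies and above.

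At accelerator energies, searches for isolated pairs were turned into speed limits by ICARUS~\cite{icaruspairs}, by Cattaneo using NOMAD~\cite{cattaneo}, and by Gorbunov and Nugaev using PS191 and CHARM~\cite{gn}. The last authors obtain $v-1<1.8\cdot10^{-9}$ for constant $v$, and weaker limits when $v-1$ varies little between $E/2$ and $3E/2$. General dispersion relations were studied in Refs.~\cite{gss,vv,li,ccm,ciuffoli}, mainly to show that an effect of order $10^{-5}$ can hardly escape decay. Closest to the present work, Ciuffoli {\it et al.}~\cite{ciuffoli} noted the role of decays in which the pair takes nearly all the momentum. Carmona and Cort\'es~\cite{cc} treated an anomaly fading as a power at high energy, and anticipated that extragalactic neutrinos would constrain superluminal speeds.

Here I return to the question of Ref.~\cite{source} with a free function in place of the four test laws. There are two new steps. First, convexity turns a count of pairs into a bound on an average of the speed, with no assumption of slow variation or of definite sign. Second, the soft end of the decay spectrum makes one ultra-high-energy neutrino sensitive to the speed at all lower energies. Every number below follows by elementary arithmetic from the inputs quoted.

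\section{No ansatz, but a general test theory}
\label{theory}

Let a neutrino of momentum $p$ have energy $p+\epsilon(p)$, so that $v=1+\epsilon'$. For momenta $p<P$ define
\begin{equation}
\Delta=\epsilon(P)-\epsilon(p)=\int_p^P (v-1)\,dk,\qquad \omega=P-p .
\label{area}
\end{equation}
I assume the following.

(i) The law is isotropic in a preferred frame, relative to which our motion is negligible. Energy and momentum are additively conserved, and other particles obey special relativity. Neutrinos have the usual helicity spinors and weak vertices, as in Refs.~\cite{collinear,bustamante}.

(ii) The anomaly is small in a weak sense: $|v-1|\le10^{-2}$ above 10 MeV, and $|\epsilon|\le10$ MeV between 10 MeV and 200 GeV.

(iii) In Secs.~\ref{crab} and \ref{km} only, $\epsilon$ is the same for all flavors and for antineutrinos.

Neutrino masses contribute about $10^{-17}\GeV$ or less to $\epsilon$ above 10 MeV, and I neglect them. I write $m$ for the electron mass and $x_+=\max(x,0)$.

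The basic inequality concerns $\nu(P)\to\nu(p)\,e^+e^-$, counting only pairs whose squared mass $s$ is below a cut $s_c\ll M_Z^2$. Whenever $\Delta\le2p$,
\begin{equation}
\frac{d\Gamma}{dp}\ \ge\ \frac{R}{P^2}\,F(\omega\Delta),
\label{master}
\end{equation}
where $R=G_F^2/(144\pi^3)=3.047\cdot10^{-14}\GeV^{-4}$ and
\begin{equation}
F(U)=\frac32\int_{6m^2}^{s_c}ds\,(s-6m^2)\left(U-\frac s2\right)_+ .
\end{equation}
The integrand is convex and nondecreasing in $U$, hence so is $F$. Moreover
\begin{equation}
F(U)=(U-3m^2)_+^3\qquad\text{for } U\le s_c/2 .
\label{cubic}
\end{equation}

To derive (\ref{master}) it suffices to take $\Delta>0$. The calculation is of the standard kind~\cite{bl,ccm}, with the electron mass retained. The amplitude is
\begin{equation}
\frac{G_F}{\sqrt2}\,[\bar\nu\gamma^\mu(1-\gamma_5)\nu]\,[\bar e\gamma_\mu(g_V-g_A\gamma_5)e],
\end{equation}
with $g_A^2=1/4$ for every flavor. The neutrino spinors depend only on the null vectors $\hat P=(P,\vec P)$ and $\hat p=(p,\vec p)$, and are normalized to $2P$ and $2p$. Put $u=\hat P\cdot\hat p=Pp(1-\cos\theta)$, which ranges over $[0,2Pp]$. The pair has four-momentum $q=\hat P-\hat p+(\Delta,\vec0)$, so
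\begin{gather}
\hat P\cdot q=P\Delta-u,\qquad \hat p\cdot q=p\Delta+u,\nonumber\\
s=2(U-u),\qquad U=\omega\Delta+\Delta^2/2 .
\label{kin}
\end{gather}
The symmetric part of the neutrino tensor is $8T^{\mu\nu}$, with $T^{\mu\nu}=\hat P^\mu\hat p^\nu+\hat P^\nu\hat p^\mu-u\,g^{\mu\nu}$. The pair tensor, integrated over its phase space, is
\begin{equation}
\frac1{6\pi}\left[a_T\,(q_\mu q_\nu-s\,g_{\mu\nu})+a_L\,q_\mu q_\nu\right],
\end{equation}
where, with $r=m^2/s$ and $\beta=\sqrt{1-4r}$,
\begin{equation}
a_T=g_V^2\beta(1+2r)+g_A^2\beta^3,\qquad a_L=6g_A^2\beta r .
\end{equation}
From (\ref{kin}), $T^{\mu\nu}q_\mu q_\nu=\Delta^2(2Pp-u)\equiv Y\ge0$, while $T^\mu{}_\mu=-2u$. The measure of the final neutrino is $dp\,du/(8\pi^2P)$. Therefore
\begin{equation}
\frac{d\Gamma}{dp}=\frac{G_F^2}{24\pi^3P^2}\int du\,\left[a_T(2su+Y)+a_LY\right],
\label{exact}
\end{equation}
over $0\le u\le2Pp$ and $4m^2\le s\le s_c$.

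Every term is nonnegative. Keep only $2g_A^2\beta^3su$, and use Bernoulli's inequality in the form $\beta^3s\ge s-6m^2$. The condition $\Delta\le2p$ gives $U\le2Pp$, so the upper limit on $u$ is inactive. Changing variable to $s$ gives $RF(U)/P^2$, and $U\ge\omega\Delta$ proves (\ref{master}).

As a check, take constant $v$, $m=g_V=0$ and no cut, and write $\Gamma=k\,G_F^2P^5(v^2-1)^3/(192\pi^3)$. To leading order (\ref{exact}) gives $k=17/420$, one of the values of Ref.~\cite{bl}. The term retained in (\ref{master}) gives $k=1/42$, a third of the estimate of Ref.~\cite{cg}.

\section{NOMAD}
\label{nomad}

\subsection{The data}

NOMAD searched its full data set for isolated $e^+e^-$ pairs, as a signature of single photons~\cite{nomadgamma}. The cuts included $E_{ee}\ge1.5\GeV$, $M_{ee}\le50$ MeV and $\zeta=E_{ee}(1-\cos\theta_{ee})\le0.05\GeV$. There were 78 events on a background of $76.6\pm4.9\pm1.9$, giving fewer than 18 signal events at 90\% CL.

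The exposure was $1.44\cdot10^6$ $\nu_\mu$ charged-current (CC) interactions. Table 3 of Ref.~\cite{nomadcc} gives their corrected numbers and mean energies in bins from 2.5 to 300 GeV. In every bin the measured cross section is below $\sigma_0P$, with $\sigma_0=0.8\cdot10^{-38}\,\mathrm{cm^2/GeV}$. The target density of $0.1\,\mathrm{g/cm^3}$ corresponds to $n=6.02\cdot10^{22}$ nucleons per cm$^3$. In natural units $n\sigma_0=9.5\cdot10^{-30}$, and
\begin{equation}
C\equiv R/(n\sigma_0)=3.2\cdot10^{15}\GeV^{-4}.
\end{equation}

I also need a floor $\eta$ on the efficiency for pairs within the kinematic cuts. NOMAD quotes 8\% for photons, which must first convert~\cite{nomadgamma}. A related search, calibrated up to 50 GeV, quotes 26\% for directly produced pairs~\cite{nomadheavy}. I take $\eta=0.08$ for parent momenta up to 50 GeV and $\eta=0.01$ above. These floors are my assumption and are not a NOMAD result. The limits depend on them only through $\eta^{-1/3}$.

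\subsection{From a count of pairs to an average speed}

Choose an interval $I=[p_1,p_2]$ and a union of NOMAD bins $J=[P_1,P_2]$, with $p_1\ge10$ MeV, $P_1-p_2\ge1.5\GeV$ and $P_2\le200\GeV$. Let $p$ be uniform on $I$, and let $P$ be distributed independently like the $N_J$ CC events in $J$. Bars denote averages over these distributions. By (\ref{area}),
\begin{equation}
\langle v-1\rangle\equiv\int w(k)\,(v-1)\,dk=\frac{\bar\Delta}{\bar P-\bar p},
\label{mean}
\end{equation}
where $w(k)=\mathrm{Prob}(p<k<P)/(\bar P-\bar p)$. This weight is nonnegative and has unit integral. It rises across $I$, is flat up to $P_1$, and falls to zero across $J$. A timing experiment with a broad beam measures an average of the same type, with its own spectrum as the weight.

Put $\kappa=1-p_2/P_1$, $\tau=3m^2/(P_1-p_2)$ and $\Delta_c=s_c/(2P_2)$, with $s_c=(50\,\mathrm{MeV})^2$. Then every law obeying (i) and (ii) satisfies
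\begin{equation}
\bar\Delta\ \le\ \tau+\frac1\kappa\left[\frac{18}{\eta\,C\,N_J\,(p_2-p_1)}\right]^{1/3},
\label{lab}
\end{equation}
provided the right side is below $\Delta_c$.

To see this, note first that (ii) gives $\Delta\le20\,\mathrm{MeV}\le2p$, so (\ref{master}) applies. The pairs pass the energy cut because $\omega\ge1.5\GeV$. Relative to the parent they have $q_\parallel\ge\omega$ and $q_\perp^2\le2pu/P$. Hence $|\vec q\,|-q_\parallel\le pU/(P\omega)\simeq p\Delta/P<0.02\GeV$, and they pass the cut on $\zeta$.

A neutrino in the target decays at the rate $\Gamma$ and has CC interactions at a rate below $n\sigma_0P$. The flux cancels in the ratio. The expected signal is thus
\begin{equation}
S\ \ge\ \eta\,C\,N_J\,(p_2-p_1)\ \overline{F(\omega\Delta)/P^3}.
\end{equation}
Let $f(\Delta)=(\Delta-\tau)_+^3$ for $\Delta\le\Delta_c$, continued along its tangent for larger $\Delta$. Since $\omega/P\ge\kappa$ and $P_1-p_2\le\omega\le P_2$, Eq.~(\ref{cubic}) gives $F(\omega\Delta)/P^3\ge\kappa^3f(\Delta)$ up to $\Delta_c$. The derivatives at $\Delta_c$ obey the same inequality, so convexity of $F$ extends it to all $\Delta$. The function $f$ is convex and does not depend on $p$ or $P$. Jensen's inequality now gives
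\begin{equation}
S\ \ge\ \eta\,C\,N_J\,(p_2-p_1)\,\kappa^3f(\bar\Delta),
\end{equation}
and $S<18$ yields (\ref{lab}).

\begin{table}[htbp]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$I$ & $J$ & $N_J$ & $\bar P$ & $10^7\bar\Delta\le$ & $\langle v-1\rangle\le$\\
\hline
1--3 & 6--10 & 71944 & 8.3 & 18.4 & $3.0\cdot10^{-7}$\\
5--10 & 20--30 & 283652 & 24.6 & 8.2 & $4.8\cdot10^{-8}$\\
3--13 & 40--50 & 110297 & 44.6 & 6.3 & $1.8\cdot10^{-8}$\\
30--55 & 145--200 & 43805 & 165.9 & 13.0 & $1.1\cdot10^{-8}$\\
3--33 & 145--200 & 43805 & 165.9 & 9.9 & $6.7\cdot10^{-9}$
\end{tabular}
\end{ruledtabular}
\caption{Limits from (\ref{lab}) for a $\mu$-neutrino anomaly of any shape and sign. Energies are in GeV. In all rows $\Delta_c\ge6.25\cdot10^{-6}\GeV$.}
\label{upper}
\end{table}

Table~\ref{upper} lists the results. They follow from a single count, so they hold simultaneously at 90\% CL, given the efficiency floors. The second and third rows cover the CNGS range and lie about 30 and 75 times below (\ref{icarus}), although the weights are not identical. The fourth row lies more than 3000 times below the direct limit at 30--200 GeV. The last row covers the whole range of Ref.~\cite{source}, and uses the speed law nowhere outside it.

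\section{NOMAD+Crab}
\label{crab}

Pair emission does not limit how slow a neutrino can be. For that I adopt the idea of Ref.~\cite{bustamante} that slow neutrinos make electrons unstable. Their channel $e\to e\nu\bar\nu$ involves $\epsilon$ at two momenta, which is inconvenient for a free function. The channel $e^-\to\nu_e\pi^-$ involves only one.

Let the electron have four-momentum $K=(E,\vec K)$ with $E=100$ TeV. Take $2.5\le p/\mathrm{GeV}\le200$, and put $\lambda=-\epsilon(p)$ and $y=K\cdot\hat p$. The pion has four-momentum $k=K-\hat p+(\lambda,\vec0)$, and $k^2=m_\pi^2$ fixes
\begin{equation}
y=\lambda(E-p)+(\lambda^2+m^2-m_\pi^2)/2 .
\end{equation}
Suppose $\lambda\ge\lambda_0=9.8\cdot10^{-8}\GeV$, which exceeds $m_\pi^2/[2(E-p)]$. Then $y\ge m^2/2$, and (ii) gives $y\le\lambda E\le0.004\,pE$. So $y$ lies between $p(E-|\vec K|)$ and $p(E+|\vec K|)$, and the decay is allowed.

The amplitude is $(h/\sqrt2)\,k_\mu\,\bar\nu\gamma^\mu(1-\gamma_5)e$, with $h^2=G_F^2|V_{ud}|^2f_\pi^2=2.19\cdot10^{-12}\GeV^{-2}$. Its spin-averaged square is
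\begin{equation}
|{\cal M}|^2=2h^2\left[\lambda^2(2pE-y)+m^2y+2m^2\lambda p\right].
\end{equation}
It follows that
\begin{equation}
\frac{d\Gamma_e}{dp}=\frac{|{\cal M}|^2}{16\pi E|\vec K|}\ \ge\ 0.998\,\frac{h^2\lambda^2p}{4\pi E}.
\end{equation}
By (iii) the same holds for positrons.

The spectrum of the Crab Nebula is described by electrons reaching PeV energies in a field of about $110\,\mu$G~\cite{lhaaso}. At 100 TeV their synchrotron cooling time is about ten years. As the astrophysical input I require a lifetime of at least one year, $\Gamma_e\le2.09\cdot10^{-32}\GeV$. This gives
\begin{equation}
\int_{\lambda\ge\lambda_0}p\,\lambda^2\,dp\ \le\ Q=1.21\cdot10^{-14}\GeV^4 .
\end{equation}
For the intervals $J$ used below I take the density of CC events to be at most three times its mean over $J$, as the smooth measured spectrum indicates~\cite{nomadcc}. By the Cauchy-Schwarz inequality, the event average $\bar\epsilon_J$ of $\epsilon$ then obeys
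\begin{equation}
-\bar\epsilon_J\le\lambda_0+\left[\frac{3Q}{P_1(P_2-P_1)}\right]^{1/2}\le1.7\cdot10^{-7}\GeV .
\label{low}
\end{equation}

Now consider the onset scenario of Ref.~\cite{source}, in the form $\epsilon=0$ below 40 MeV and $\epsilon$ arbitrary above. With $I=[10,40]$ MeV one has $\bar\Delta=\bar\epsilon_J$, so (\ref{lab}) gives $\bar\epsilon_J\le b_J$ with the values in Table~\ref{anchor}.

\begin{table}[htbp]
\begin{ruledtabular}
\begin{tabular}{cccc}
$J$ & $N_J$ & $\bar P$ & $10^6\,b_J$\\
\hline
2.5--6 & 13296 & 4.6 & 6.1\\
6--10 & 71944 & 8.3 & 3.4\\
40--50 & 110297 & 44.6 & 2.8\\
100--200 & 147887 & 132.7 & 5.1
\end{tabular}
\end{ruledtabular}
\caption{Upper limits $b_J$ on $\bar\epsilon_J$ in the onset scenario. Energies are in GeV.}
\label{anchor}
\end{table}

Draw both momenta in (\ref{mean}) from the CC spectrum, $p$ in a lower interval $J'$ and $P$ in $J$. Then $\bar\Delta=\bar\epsilon_J-\bar\epsilon_{J'}$, and (\ref{low}) and Table~\ref{anchor} bound each term on both sides. The inner and the outer pair of rows give
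\begin{align}
-9.9\cdot10^{-8}&\le\langle v-1\rangle_{6\text{--}50\GeV}\le8.2\cdot10^{-8},\nonumber\\
-4.9\cdot10^{-8}&\le\langle v-1\rangle_{2.5\text{--}200\GeV}\le4.2\cdot10^{-8}.
\label{twosided}
\end{align}
The Crab input matters little. Requiring a lifetime of only $0.01$ years would weaken these limits by less than 20\%.

\section{KM3NeT}
\label{km}

The 90\% interval for the energy of KM3-230213A runs from 72 PeV to 2.6 EeV~\cite{km3}. Suppose the neutrino travelled at least a distance $L$, with $L$ between 10 kpc and 1 Gpc. Allowing for redshift, its momentum $P$ on that stretch lay between $P_0=7.2\cdot10^7\GeV$ and $4\cdot10^9\GeV$. Following Ref.~\cite{km3liv}, I exclude a law if the stretch exceeds ten decay lengths. This criterion is a convention and not a confidence level. Replacing ten by a hundred would weaken the limits by a factor $2.2$. In this section $s_c=1\GeV^2$.

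\subsection{Superluminal area must be compensated}

Define the superluminal and subluminal areas
\begin{equation}
A_+=\int_{3\GeV}^{P_0}(v-1)_+\,dk,\quad
A_-=\int_{10\,\mathrm{MeV}}^{\infty}(1-v)_+\,dk .
\end{equation}
The survival of the neutrino requires
\begin{equation}
A_+-A_-\ \le\ B=2.16\cdot10^{-11}\GeV\left(\frac{\mathrm{Mpc}}{L}\right)^{1/3}.
\label{arealaw}
\end{equation}

The reason is that a neutrino keeps the excess energy $\int(v-1)\,dk$ even where its speed has returned to 1. It can release that energy by decaying into a neutrino whose momentum lies below the anomaly.

Suppose that (\ref{arealaw}) fails. Then $\Delta\ge A_+-A_->B$ for all $P\ge P_0$ and all $p$ between 10 MeV and 3 GeV. Fix $P$, and assume first that $\Delta\le2p$ throughout this interval. Since $\omega\simeq P$ and $BP<s_c/2$, Eqs.~(\ref{master}) and (\ref{cubic}) give
\begin{equation}
\Gamma\ \ge\ R\,P_0\,(2.99\GeV)\left(B-\frac{3m^2}{P_0}\right)^3>\frac{10.1}{L},
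\end{equation}
where $1\,\mathrm{Mpc}=1.564\cdot10^{38}\GeV^{-1}$ and $3m^2/P_0=1.1\cdot10^{-14}\GeV$.

Otherwise, let $p_*>10$ MeV be the largest solution of $\Delta=2p$ below $P$. It exists because $\Delta$ is continuous and vanishes at $p=P$. By (ii), $p_*\le P/200$, and $1.5\,p_*\le\Delta\le2p$ on $[p_*,50p_*]$. On that interval $F(\omega\Delta)\ge F(s_c/2)>0.12\GeV^6$, and its length exceeds $0.49\GeV$. So (\ref{master}) gives $\Gamma>10^{-34}\GeV$, which again exceeds $10.1/L$.

The flight time is at least $L/1.01$. The stretch therefore exceeds ten decay lengths, which proves (\ref{arealaw}).

If the neutrino is nowhere subluminal, then $A_-=0$ and
\begin{equation}
\frac{1}{197\GeV}\int_{3\GeV}^{200\GeV}|v-1|\,dk\le1.1\cdot10^{-13}\left(\frac{\mathrm{Mpc}}{L}\right)^{1/3}.
\label{onesign}
\end{equation}
This covers every superluminal step, bump or series of bumps. For $L=1$ Mpc it lies seven orders of magnitude below (\ref{icarus}) and four below the limits of Ref.~\cite{gn}. It also follows from (\ref{arealaw}) that the energies between 3 GeV and 72 PeV at which $v-1>10^{-6}$ then occupy a total width of at most 22 keV. A Galactic source at 10 kpc would weaken these statements by a factor $4.7$.

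\subsection{Anomalies confined to a window}

Now let $\epsilon=0$ below 3 GeV and $v=1$ above 100 TeV, with any shape and sign in between. The net area $A=\int(v-1)\,dk$ then obeys
\begin{equation}
-6.1\cdot10^{-14}\le\frac{A}{\mathrm{GeV}}\left(\frac{L}{\mathrm{Mpc}}\right)^{1/3}\le2.16\cdot10^{-11}.
\label{sumrule}
\end{equation}

The upper limit is (\ref{arealaw}). For the lower one, take $A<0$ and consider the splitting $\nu\to\nu\nu'\bar\nu'$, where $\nu'$ has a flavor orthogonal to the parent's. When all four momenta exceed 100 TeV, each energy is shifted by $A$. The kinematics and amplitude are then those of Sec.~\ref{theory}, with $m=0$, $g_A^2=1/4$ and $\Delta$ replaced by $A-3A=2|A|$. Restrict to $100\,\mathrm{TeV}\le p\le P/2$, where (ii) ensures $2|A|\le2p$.

The term kept in (\ref{master}) describes a pair of spin one. Its density in the energy fraction $z$ of one member is a mixture of $3z^2$, $3(1-z)^2$ and $6z(1-z)$, and so is at most 3. A member falls below 100 TeV only if $z$ or $1-z$ is below $0.0028$. Removing these configurations costs less than 2\%. For $2|A|P\le s_c/2$, therefore,
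\begin{equation}
\Gamma\ge0.98\,\frac{R}{P^2}\int_{100\,\mathrm{TeV}}^{P/2}(2|A|\omega)^3dp\ \ge\ 1.8\,R\,P_0^2\,|A|^3 .
\end{equation}
For larger $|A|$ the bound (\ref{master}) only grows. Requiring $\Gamma L\le10$ gives the lower limit in (\ref{sumrule}).

In particular, take $L=1$ Mpc and an anomaly confined to 3--200 GeV. Whatever its shape and sign,
\begin{equation}
-3.1\cdot10^{-16}\le\frac{1}{197\GeV}\int_{3\GeV}^{200\GeV}(v-1)\,dk\le1.1\cdot10^{-13}.
\label{window}
\end{equation}

There is an independent check on the size of $B$. If the neutrino came from $\pi\to\mu\nu$, the kinematic argument of Refs.~\cite{bi,cowsik} requires $2P\epsilon(P)\le(m_\pi-m_\mu)^2$. For a confined anomaly this means $A\le8\cdot10^{-12}\GeV$, of the same order as $B$. Equations (\ref{arealaw}) and (\ref{sumrule}) need no assumption about production.

\subsection{The constant, linear and quadratic cases}

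Table~\ref{models} applies these results to the three non-tachyonic speed laws of Ref.~\cite{source}. They are read here as preferred-frame laws with positive coefficients, imposed only between 3 and 200 GeV. The NOMAD column uses the last row of Table~\ref{upper} and $\overline{P^j}\ge\bar P^j$. The KM3NeT column uses (\ref{onesign}) with $L=1$ Mpc, and so also requires (iii) and $v\ge1$ outside the range.

\begin{table}[htbp]
\begin{ruledtabular}
\begin{tabular}{cccc}
$v-1$ & Fit of Ref.~\cite{source} & NOMAD & KM3NeT\\
\hline
$\delta$ & $2.6\cdot10^{-5}$ & $6.7\cdot10^{-9}$ & $1.1\cdot10^{-13}$\\
$\ell_1E$ & $3.96\cdot10^{-7}$ & $7.3\cdot10^{-11}$ & $1.1\cdot10^{-15}$\\
$\ell_2^2E^2$ & $1.8\cdot10^{-9}$ & $6.6\cdot10^{-13}$ & $8.2\cdot10^{-18}$
\end{tabular}
\end{ruledtabular}
\caption{Best fits of 2011 and upper limits for $\delta$, $\ell_1$ (in GeV$^{-1}$) and $\ell_2^2$ (in GeV$^{-2}$), without extrapolating the laws beyond 3--200 GeV.}
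\label{models}
\end{table}

\section{SN1987a, other neutrino species and deformed relativity}

Reference~\cite{source} suggested two ways to reconcile a GeV anomaly with the SN1987a limit $|v-1|<2\cdot10^{-9}$~\cite{longo}: an onset or window in energy, and a dependence on flavor. The first is now constrained by (\ref{twosided}), (\ref{onesign}) and (\ref{window}), and the last two are well below the SN1987a limit itself. The second removes assumption (iii), as would a difference between neutrinos and antineutrinos. It leaves Table~\ref{upper} intact, since that table involves only $\nu_\mu$.

The restriction to averages cannot be removed when $v-1$ changes sign. Let $\epsilon$ be a nonnegative sawtooth of height $2\cdot10^{-9}\GeV$, supported in 3--200 GeV. Its slope can be $10^{-5}$ at most energies. Yet it lies below the pair threshold, has zero net area and leaves electrons stable. Such narrow compensating troughs were already noted in Ref.~\cite{ciuffoli}, and they have to be tested by event-by-event timing.

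Assumption (i) is essential. In deformed (DSR) relativity the conservation laws change and the decays need not occur~\cite{dsr}. For those scenarios I do not improve on the timing limits, such as those of Ref.~\cite{txs}. Extra-dimensional models in which the neutrino travels as a sterile state also fall outside (i). Finally, if a single power law does hold up to the highest energies, the limits of Refs.~\cite{km3liv,satunin,ccr,bustamante} on its coefficient remain stronger than those of Table~\ref{models}.

\section{Closing remarks}

In a preferred-frame theory, the speed of $\mu$ neutrinos between 3 and 200 GeV can be constrained without choosing among test laws. Laboratory data bound its average excess at the level of $10^{-8}$. One cosmic neutrino lowers this to $10^{-13}$ for every species-independent anomaly that is nowhere subluminal or is confined to the range.

Two measurements would sharpen these results. A determination of the NOMAD efficiency for collinear pairs would replace the floors assumed in Sec.~\ref{nomad}. Identifying a source at 1 Gpc for a neutrino like KM3-230213A would strengthen (\ref{onesign}) and (\ref{window}) tenfold.

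\end{document}
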